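\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{nota}[defin]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[defin]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\oh}{\otimes_h}
\newcommand{\omh}{\otimes_{mh}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\io}{\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Tt}{\widetilde{T}}

\begin{document}
\title{The counit and antipode of a Hopf C$^*$-algebra\\ via free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Vaes and Van Daele proved that a C$^*$-algebra $A$ with a
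comultiplication $\phi$ has a partially defined counit and antipode when the
maps $p\ot q\mapsto\phi(p)(1\ot q)$ and $p\ot q\mapsto(p\ot1)\phi(q)$ take
values in $A\ot A$ and are injective on the Haagerup tensor product. We give a
short proof of this theorem under the same hypotheses, including the Hopf
algebra identities and the comparison of the left and right constructions.

\smallskip
\noindent We place the multiplier Haagerup tensor product inside the von
Neumann algebra free product of two copies of $A^{**}$. There the two maps
above, the multiplication and the diagonal coaction are all normal
$^*$-homomorphisms. The domain of the antipode corresponds to a space of fixed
points of the coaction. The antipode comes from interchanging the two copies,
and the counit from identifying them.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group. The functions on $G\times G$ that are
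invariant under $(s,t)\mapsto(sr,tr)$ are those of the form
$x(s,t)=a(st^{-1})$. Interchanging the two variables preserves invariance and
replaces $a$ by $s\mapsto a(s^{-1})$. Putting $s=t$ gives the constant $a(e)$.
So the antipode and the counit of $C_0(G)$ can both be read off from invariant
functions of two variables.

Now replace $C_0(G)$ by a C$^*$-algebra $A$ with a comultiplication $\phi$.
Putting $s=t$ becomes the multiplication $p\ot q\mapsto pq$, and diagonal
translation becomes $p\ot q\mapsto\phi_{13}(p)\phi_{23}(q)$. In general these
maps are neither multiplicative nor bounded for the C$^*$-norm. Vaes and Van
Daele \cite{VVD} saw that they are bounded on the Haagerup tensor product
$A\oh A$, and they defined Hopf C$^*$-algebras by an injectivity condition on
that space. Their main result is that this condition produces a counit $\eps$
and an antipode $S$ for which, in a suitable sense,
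$$(\io\ot\eps)\phi(a)=a,\qquad m(\io\ot S)\phi(a)=\eps(a)1 .$$
No Haar measure is needed.

The element $(\io\ot S)\phi(a)$ lies in a larger space $A\omh A$ of
multipliers, and this accounts for most of the work in \cite{VVD}. The maps
involved, and several sliced versions of them, are extended one by one to that
space and shown to be strictly continuous on bounded sets. Slices of the
diagonal translation are controlled by expansions in orthonormal bases and
Dini's theorem.

We avoid these steps by letting the two variables be free instead of commuting.
In a free product, substitution for the variables is a $^*$-homomorphism. If we
use the free product of von Neumann algebras, it already contains $A\omh A$. So
no map has to be extended, and an identity between two substitutions only has
to be checked on each variable. We then characterize the elements
$(\io\ot S)\phi(a)$ as the fixed points in $A\omh A$ of the diagonal
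translation (Proposition~\ref{fixed}). Fixed points are stable under taking
adjoints and under interchanging the variables, and this gives the antipode at
once.

The ingredients have a history. The invariance of $(\io\ot S)\phi(a)$ and the
idea of deducing it from injectivity are due to Vaes and Van Daele. So are
Lemma~\ref{scalar}, the involution $\Gamma$, the product used in
Proposition~\ref{mult}, and the order of the cancellations in Section~4. The
algebraic model is the translation map of a Hopf--Galois extension, see
\cite{Sch} and \cite[Lemma~2.22]{BH}. The embedding of the Haagerup tensor
product in a free product is due to Christensen, Effros and Sinclair
\cite{CES}, with a unital version by Pisier \cite{Pis} and a von Neumann
algebra version by Blecher and Magajna \cite{BM}. We include a proof of the
form we need. For locally compact quantum groups, where Haar weights are
available, related descriptions of the antipode are given by Daws \cite{Daws}
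and Van Daele \cite{VD}. Our contribution is to carry out the construction of
\cite{VVD} in the free product and to base it on the fixed point
characterization. No result of \cite{VVD} is used in the proofs.

\emph{Plan of the paper.} Section~1 realizes $A\omh A$ in the free product,
and Section~2 recalls the axioms. Section~3 proves the main theorem, which
consists of Propositions~3.2 and 3.9--3.13 of \cite{VVD} (we follow the
numbering of the arXiv version). Section~4 proves its two-sided complement,
Propositions~4.5 and 4.6 there. Section~5 gives an illustration. Checking the
axioms in examples is a separate matter, for which we refer to \cite{VVD}.

We end with some conventions. Throughout, $A$ is a non-zero C$^*$-algebra,
$M(A)$ is its multiplier algebra and $\cM=A^{**}$. We write $\odot$, $\ot$ and
$\vt$ for the algebraic, minimal and von Neumann algebra tensor products, and
we use the inclusions $M(A)\subseteq\cM$ and $M(A\ot A)\subseteq\cM\vt\cM$. The
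identity map is $\io$, the flip is $\sigma$, and $\io_k$ is the embedding of the
$k$-th factor in a tensor product. Leg numbering is as usual. Each $\om\in A^*$
is viewed as a normal functional on $\cM$, and
$\bar\om(y)=\overline{\om(y^*)}$. By Cohen's factorization theorem,
$\om=\mu(b\,\cdot\,c)$ for some $\mu\in A^*$ and $b,c\in A$. In particular,
slice maps send $M(A\ot A)$ into $M(A)$.

A \emph{morphism} is a normal unital $^*$-homomorphism between von Neumann
algebras. A morphism $\rho$ on $\cM$ sends an approximate unit of $A$ to a net
converging strongly to $1$. Hence $y\rho(A)=0$ or $\rho(A)y=0$ implies $y=0$,
and we will cancel such factors without comment.

\section{The multiplier Haagerup tensor product}

\begin{defin}
The space $A\oh A$ is the completion of $A\odot A$ for the norm
$$\|x\|_h=\inf\Bigl\{\Bigl\|\sum p_kp_k^*\Bigr\|^{1/2}
\Bigl\|\sum q_k^*q_k\Bigr\|^{1/2}\;:\;x=\sum p_k\ot q_k\Bigr\}.$$
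The space $A\omh A$ consists of the pairs of maps $r_1,r_2:A\to A\oh A$ such
that $(b\ot1)r_1(c)=r_2(b)(1\ot c)$ for all $b,c\in A$.
\end{defin}

In any C$^*$-algebra, multiplying a row, a diagonal matrix and a column gives
\begin{equation}\label{rc}
\Bigl\|\sum p_kyq_k\Bigr\|\le
\Bigl\|\sum p_kp_k^*\Bigr\|^{1/2}\,\|y\|\,\Bigl\|\sum q_k^*q_k\Bigr\|^{1/2}.
\end{equation}

We recall the free product of two copies of $\cM$. Consider pairs of
non-degenerate representations of $A$ on a common Hilbert space with a jointly
cyclic vector. Take the direct sum of one such pair from each unitary
equivalence class. Let $i,j$ be the normal extensions to $\cM$ of the two
resulting representations, and let $\cN$ be the von Neumann algebra generated
by their ranges. Every pair of non-degenerate representations is a direct sum
of cyclic pairs. Therefore any two morphisms $\pi,\rho:\cM\to\mathcal P$
determine a unique morphism
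$$[\pi,\rho]:\cN\to\mathcal P\qquad\text{with}\qquad
[\pi,\rho]\,i=\pi,\quad[\pi,\rho]\,j=\rho .$$

\begin{nota}
We put $m=[\io,\io]$, $J=[\io_1,\io_2]$ and $\kappa=[j,i]$. These morphisms
take values in $\cM$, $\cM\vt\cM$ and $\cN$ respectively. We let $E$ be the
norm closed linear span of $i(A)j(A)$, and we put
$$X=\{x\in\cN: xj(A)\subseteq E\text{ and }i(A)x\subseteq E\},
\qquad\Gamma(x)=\kappa(x^*).$$
\end{nota}

The map $\Gamma$ is a conjugate linear involution of $\cN$ that reverses
products and sends $i(p)j(q)$ to $i(q^*)j(p^*)$. So it preserves $E$ and $X$.
It also satisfies
\begin{equation}\label{gamma}
[\pi,\rho](\Gamma x)=[\rho,\pi](x)^* .
\end{equation}

The next lemma is known. Its proof starts with the usual description of the
dual of $A\oh A$, see \cite{EK}.

\begin{lemma}\label{embed}
The map $p\ot q\mapsto i(p)j(q)$ extends to an isometry of $A\oh A$ onto $E$.
The morphism $J$ is injective on $E$.
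\end{lemma}

\begin{proof}
By \eqref{rc} the map extends to a contraction $x\mapsto\hat x$. Let $f$ be a
functional of norm at most $1$ on $A\oh A$, and let $Q$ be the weak$^*$ compact
set of positive functionals of norm at most $1$ on $A$. For finite families
$(p_k,q_k)$, the continuous affine functions
$$(\mu,\nu)\mapsto\sum_k\bigl(\mu(p_kp_k^*)+\nu(q_k^*q_k)
-2\operatorname{Re}f(p_k\ot q_k)\bigr)$$
on $Q\times Q$ form a convex cone, and each has a non-negative maximum.
Separating this cone from the strictly negative functions gives a probability
measure for which they all have non-negative integral. They are then all
non-negative at its barycentre $(\mu,\nu)$. Rescaling $p$ and $q$, we get
$|f(p\ot q)|^2\le\mu(pp^*)\nu(q^*q)$. In the universal representation
$(\pi,H)$, the functionals $\mu,\nu$ are given by vectors $\eta,\xi$ of norm at
most $1$. So $f=f_z$ for some contraction $z\in B(H)$, where
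$$f_z(p\ot q)=\langle\pi(p)z\pi(q)\xi,\eta\rangle .$$

Fix $x\in A\oh A$. By \eqref{rc} and density of $A\odot A$, the functional
$z\mapsto f_z(x)$ is defined and normal on $B(H)$. For unitary $z$ we have
$$f_z(x)=\bigl\langle[\pi,z\pi(\cdot)z^*](\hat x)z\xi,\eta\bigr\rangle,$$
so $|f_z(x)|\le\|\hat x\|$. The unit ball of $B(H)$ is the closed convex hull
of the unitaries (Russo--Dye). Hence $|f(x)|\le\|\hat x\|$, and the map is
isometric.

If $z$ has rank one, then $f_z$ is a product of two functionals on $A$. So
$J(\hat x)=0$ implies $f_z(x)=0$ for such $z$, and then for all $z$ by
normality. Thus $f(x)=0$ for every $f$, and $x=0$.
\end{proof}

We identify $A\oh A$ with $E$ from now on.

\begin{prop}\label{mh}
The formulas $r_1(c)=xj(c)$ and $r_2(b)=i(b)x$ define a bijection from $X$ onto
$A\omh A$.
\end{prop}

\begin{proof}
Only surjectivity needs an argument. Suppose that $i(b)r_1(c)=r_2(b)j(c)$ for
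all $b,c$. Then $r_1$ is linear with closed graph, hence bounded. Let $x$ be a
weak$^*$ cluster point in $\cN$ of $r_1(e_\alpha)$, where $(e_\alpha)$ is an
approximate unit of $A$. Then $i(b)x=r_2(b)$. It follows that
$i(b)xj(c)=i(b)r_1(c)$, and so $xj(c)=r_1(c)$.
\end{proof}

For $x\in X$, the element $[\pi,\rho](x)$ is determined by the rule
$[\pi,\rho](x)\rho(c)=[\pi,\rho](xj(c))$. This is the rule by which the map
$p\ot q\mapsto\pi(p)\rho(q)$ is extended to $A\omh A$ in \cite{VVD}. So our
morphisms restrict on $X$ to the maps used there. In particular, $m$ is the
multiplication and $J$ is the inclusion in $M(A\ot A)$.

\section{Hopf C$^*$-algebras}

A \emph{comultiplication} on $A$ is a non-degenerate $^*$-homomorphism
$\phi:A\to M(A\ot A)$ with $(\phi\ot\io)\phi=(\io\ot\phi)\phi$. We denote this
composition by $\phi^{(2)}$. The normal extension $\phi:\cM\to\cM\vt\cM$ is a
coassociative morphism, and we define
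$$T_1=[\phi,\io_2],\qquad T_2=[\io_1,\phi],\qquad\Tt=[\io_2,\phi].$$
These morphisms send $i(p)j(q)$ to $\phi(p)(1\ot q)$, $(p\ot1)\phi(q)$ and
$(1\ot p)\phi(q)$ respectively.

\begin{defin}[{\cite[Definition~2.4]{VVD}}]
The pair $(A,\phi)$ is a Hopf C$^*$-algebra if $\phi(A)(1\ot A)$ and
$\phi(A)(A\ot1)$ are contained in $A\ot A$, and $T_1$ and $T_2$ are injective
on $E=A\oh A$.
\end{defin}

We fix such a pair. For $\om\in A^*$, the maps
$$L_\om=(\om\ot\io)\phi\qquad\text{and}\qquad R_\om=(\io\ot\om)\phi$$
send $A$ into $A$, as we see by factoring $\om$. For $x\in X$ and $b,c\in A$,
the elements
$$T_1(x)(1\ot c)=T_1(xj(c))\qquad\text{and}\qquad\phi(b)T_1(x)=T_1(i(b)x)$$
belong to $A\ot A$. Since $\phi$ is non-degenerate, $T_1(x)\in M(A\ot A)$. The
first formula also shows that $T_1$ is injective on $X$. In the same way
$m(x)\in M(A)$.

The injectivity of $T_2$ enters the one-sided construction only through the
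following lemma.

\begin{lemma}\label{scalar}
An element $y\in M(A)$ with $\phi(y)=y\ot1$ is a scalar.
\end{lemma}

\begin{proof}
For $b,c\in A$ we have $(b\ot1)\phi(yc)=(by\ot1)\phi(c)$, and hence
$b\ot yc=by\ot c$. Choose $b$ and $\om$ with $\om(b)=1$. Then $yc=\om(by)c$ for
all $c$.
\end{proof}

\section{The left counit and antipode}

\begin{nota}
We put $A_0=\{a\in A:a\ot1\in T_1(X)\}$. For $a\in A_0$, we denote by $x_a$ the
unique element of $X$ with $T_1(x_a)=a\ot1$.
\end{nota}

The map $a\mapsto x_a$ is linear. In a Hopf algebra, $x_a$ would be
$\sum a_{(1)}\ot S(a_{(2)})$ in Sweedler notation. Here is the main theorem.

\begin{theorem}[Vaes--Van Daele]\label{main}
Let $(A,\phi)$ be a Hopf C$^*$-algebra.
\begin{enumerate}
\item[(i)] There are linear maps $\eps:A_0\to\C$ and $S:A_0\to A$ such that
$$m(x_a)=\eps(a)1,\qquad\Tt(x_a)=S(a)\ot1 .$$
For $a\in A_0$ we have $S(a)^*\in A_0$, $S(S(a)^*)^*=a$ and
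$\eps(S(a)^*)=\overline{\eps(a)}$.
\item[(ii)] $A_0$ is a subalgebra of $A$, $\eps$ is a homomorphism and $S$ is
an anti-homomorphism.
\item[(iii)] For $a\in A_0$ and $\om\in A^*$, the elements $L_\om a$ and
$(\io\ot\om)J(x_a)$ belong to $A_0$, and
\begin{align*}
S(L_\om a)&=(\om\ot\io)J(x_a), & \eps(L_\om a)&=\om(a),\\
S\bigl((\io\ot\om)J(x_a)\bigr)&=L_\om(S(a)), &
\eps\bigl((\io\ot\om)J(x_a)\bigr)&=\om(S(a)).
\end{align*}
\end{enumerate}
\end{theorem}

The first line of (iii) says, slice by slice, that $(\io\ot S)\phi(a)=x_a$ and
$(\io\ot\eps)\phi(a)=a$. With (i) this gives $m(\io\ot S)\phi(a)=\eps(a)1$. The
second line expresses $\sigma(S\ot S)\phi(a)=\phi(S(a))$ and
$(\eps\ot S)\phi(a)=S(a)$.

The diagonal translation of the introduction is the morphism
$$\delta=[(i\ot\io)\phi,\,(j\ot\io)\phi]:\cN\to\cN\vt\cM .$$
It satisfies
\begin{equation}\label{delta}
(T_1\ot\io)\delta=(\io\ot\phi)T_1,\qquad(m\ot\io)\delta=\phi m,\qquad
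(\kappa\ot\io)\delta=\delta\kappa .
\end{equation}
Indeed, the two sides of these identities are the morphisms
$[\phi^{(2)},\phi_{23}]$, $[\phi,\phi]$ and $[\delta j,\delta i]$ respectively.

Call an element of $\cN\vt\cM$ or of $\cM\vt\cN$ \emph{$E$-valued} if all its
slices by functionals $\om\in A^*$ on the leg $\cM$ belong to $E$. Such
elements form a norm closed subspace. Since slices separate points, we have the
following cancellation rule.
\begin{quote}
\emph{If a morphism $\theta$ on $\cN$ is injective on $E$, then $\theta\ot\io$
and $\io\ot\theta$ are injective on $E$-valued elements.}
\end{quote}

\begin{lemma}\label{slice}
For $y\in E$, the element $\delta(y)$ is $E$-valued.
\end{lemma}

\begin{proof}
We may take $y=i(p)j(q)$ with $p,q\in A$. Write $\om=\mu(b\,\cdot\,c)$. Then
$(\io\ot\om)\delta(y)$ is the slice by $\mu$ of
$$(i\ot\io)\bigl((1\ot b)\phi(p)\bigr)\;(j\ot\io)\bigl(\phi(q)(1\ot c)\bigr).$$
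Both $(1\ot b)\phi(p)$ and $\phi(q)(1\ot c)$ belong to $A\ot A$. So this
product is a norm limit of elements of $E\odot A$.
\end{proof}

\begin{prop}\label{fixed}
For $x\in X$, we have $T_1(x)\in A\ot1$ if and only if $\delta(x)=x\ot1$.
\end{prop}

\begin{proof}
Suppose that $T_1(x)=a\ot1$. By \eqref{delta}, the morphism $T_1\ot\io$
annihilates $\delta(x)-x\ot1$. For $c\in A$ it therefore annihilates
$$z=(\delta(x)-x\ot1)\,\delta(j(c)).$$
This element is $E$-valued by Lemma~\ref{slice}, because
$$(\io\ot\om)(z)=(\io\ot\om)\delta(xj(c))-xj(R_\om c).$$
So $z=0$ for all $c$, and $\delta(x)=x\ot1$.

Conversely, if $\delta(x)=x\ot1$, then \eqref{delta} gives
$(\io\ot\phi)T_1(x)=T_1(x)\ot1$. By Lemma~\ref{scalar}, every slice
$(\om\ot\io)T_1(x)$ is a scalar. Hence $T_1(x)=a\ot1$ with $a\in\cM$. Finally
$a\in A$, because $a\ot c=T_1(xj(c))\in A\ot A$ for all $c\in A$.
\end{proof}

The counit and the antipode follow immediately.

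\begin{prop}\label{exist}
Part (i) of Theorem~\ref{main} holds, and $x_{S(a)^*}=\Gamma x_a$ for
$a\in A_0$.
\end{prop}

\begin{proof}
As $x_a$ is fixed by $\delta$, formula \eqref{delta} gives
$\phi(m(x_a))=m(x_a)\ot1$. So $m(x_a)$ is a scalar, which we call $\eps(a)$.

The element $\Gamma x_a=\kappa(x_a^*)$ of $X$ is also fixed by $\delta$, again
by \eqref{delta}. So it equals $x_b$ for a unique $b\in A_0$, and we put
$S(a)=b^*$. By \eqref{gamma},
$$\Tt(x_a)=T_1(x_b)^*=S(a)\ot1\qquad\text{and}\qquad m(x_b)=m(x_a)^* .$$
The second equality says that $\eps(b)=\overline{\eps(a)}$. Since
$\Gamma x_b=x_a$, we also have $S(b)^*=a$.
\end{proof}

\begin{prop}\label{mult}
Part (ii) of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
Let $a,b\in A_0$. By \eqref{rc} and Lemma~\ref{embed}, the formula
$$D(i(p)j(q))=i(p)\,x_b\,j(q)$$
defines a bounded map $D:E\to E$. For $y\in E$ we have
\begin{gather*}
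T_1(Dy)=T_1(y)(b\ot1),\qquad m(Dy)=\eps(b)m(y),\\
\Tt(Dy)=(S(b)\ot1)\Tt(y).
\end{gather*}
These equalities are immediate for $y=i(p)j(q)$, since $T_1$, $m$ and $\Tt$ are
multiplicative.

The map $D$ commutes with left multiplication by $i(A)$ and right
multiplication by $j(A)$. So the maps $c\mapsto D(x_aj(c))$ and
$c\mapsto D(i(c)x_a)$ form an element of $A\omh A$. Proposition~\ref{mh} gives
$z\in X$ with $zj(c)=D(x_aj(c))$. Taking $y=x_aj(c)$ above and cancelling the
factor containing $c$, we find
$$T_1(z)=ab\ot1,\qquad m(z)=\eps(a)\eps(b)1,\qquad\Tt(z)=S(b)S(a)\ot1 .
\qedhere$$
\end{proof}

For the Hopf algebra identities we translate the first variable on the left.
This is the morphism
$$\lambda=[(\io\ot i)\phi,\,\io_2j]:\cN\to\cM\vt\cN .$$
It satisfies
\begin{equation}\label{lambda}
(\io\ot T_1)\lambda=(\phi\ot\io)T_1,\qquad(\io\ot m)\lambda=T_1,\qquad
(\io\ot\Tt)\lambda=(J\ot\io)\delta ,
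\end{equation}
the two sides being $[\phi^{(2)},\io_3]$, $[\phi,\io_2]$ and
$[\phi_{13},\phi_{23}]$ respectively. Write $\lambda_\om=(\om\ot\io)\lambda$.
Then $\lambda_\om(i(p)j(q))=i(L_\om p)j(q)$, so $\lambda(y)$ is $E$-valued for
$y\in E$.

\begin{prop}
Part (iii) of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
We first check that $y=\lambda_\om(x_a)$ belongs to $X$. For $c\in A$ we have
$yj(c)=\lambda_\om(x_aj(c))\in E$. Next write $\om=\mu(d\,\cdot)$ with
$d\in A$, so that
$$i(c)y=(\mu\ot\io)\bigl((d\ot i(c))\lambda(x_a)\bigr).$$
By non-degeneracy, $d\ot c$ is a norm limit of sums of elements
$(d'\ot c')\phi(p)$ with $d',c',p\in A$. Hence $i(c)y$ is a norm limit of sums
of elements $i(c')\lambda_{\mu(d'\cdot)}(i(p)x_a)$, and these belong to $E$.

Now evaluate \eqref{lambda} at $x_a$ and slice the first leg by $\om$. Since
$\delta(x_a)=x_a\ot1$, we obtain
$$T_1(y)=L_\om a\ot1,\qquad m(y)=\om(a)1,\qquad
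\Tt(y)=(\om\ot\io)J(x_a)\ot1 .$$
This proves that $L_\om a\in A_0$ and gives the first line of (iii).

The second line follows by symmetry. Put $b=S(a)^*$ and
$e=L_{\bar\om}b\in A_0$. We have $J(x_b)=J(\Gamma x_a)=\sigma(J(x_a))^*$, so the
first line gives $S(e)^*=(\io\ot\om)J(x_a)$. By part (i) this element belongs to
$A_0$. Its antipode is $e^*=L_\om(S(a))$, and its counit is
$\overline{\eps(e)}=\om(S(a))$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{remark}\label{mirror}
Reversing the order of the tensor factors identifies the Haagerup tensor
products of $A$ with those of $A^{\rm op}$. It turns $T_2$ for $(A,\phi)$ into
$T_1$ for $(A^{\rm op},\sigma\phi)$ and conversely, so the latter pair is a Hopf
C$^*$-algebra too. Applying the theorem to it gives the right counit $\eps'$ and
the right antipode $S'$. They are defined on the algebra
$A_0'=\{a\in A:1\ot a\in T_2(X)\}$ by
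$$m(x)=\eps'(a)1,\qquad[\phi,\io_1](x)=1\ot S'(a),$$
where $x\in X$ and $T_2(x)=1\ot a$. They satisfy the mirror images of all the
statements above, including $(\eps'\ot\io)\phi(a)=a$ and
$m(S'\ot\io)\phi(a)=\eps'(a)1$.
\end{remark}

\section{The two-sided counit and antipode}

The comparison of the two constructions uses three variables. The space
$A\oh A\oh A$ is the completion of $A\odot A\odot A$ for the norm
$$\|w\|_h=\inf\Bigl\{\|(p_k)\|\,\|(q_{kl})\|\,\|(r_l)\|\;:\;
w=\sum_{k,l}p_k\ot q_{kl}\ot r_l\Bigr\},$$
where $(p_k)$ is a row, $(q_{kl})$ a matrix and $(r_l)$ a column over $A$. For
morphisms $\pi,\tau,\rho:\cM\to\mathcal P$, matrix multiplication shows that
$p\ot q\ot r\mapsto\pi(p)\tau(q)\rho(r)$ extends to a contraction
$[\pi,\tau,\rho]$ on this space. For a morphism $\theta$ on $\mathcal P$ we have
$\theta\circ[\pi,\tau,\rho]=[\theta\pi,\theta\tau,\theta\rho]$.

\begin{nota}
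We put $T=[\io_1,\phi^{(2)},\io_3]$. We denote by $\cA$ the set of $a\in A$
such that $b\ot a\ot c\in T(A\oh A\oh A)$ for all $b,c\in A$.
\end{nota}

\begin{prop}\label{two}
Let $a\in A_0$, $b,c\in A$ and $w\in A\oh A\oh A$ satisfy $T(w)=b\ot a\ot c$.
Then
\begin{align}
[\io_1,\phi,\io_2](w)&=\eps(a)\,b\ot c,\label{f0}\\
[\io_1,\phi_{13},\phi_{23}](w)&=(b\ot S(a)\ot1)\phi_{23}(c),\label{f1}\\
[\phi_{12},\phi^{(2)},\phi_{23}](w)&=\phi_{12}(b)(1\ot S(a)\ot1)\phi_{23}(c),
\label{f2}\\
[\io_1,\io_2,\io_2](w)&=bS(a)\ot c,\label{f3}\\
[\io,\io,\io](w)&=bS(a)c.\label{f4}
\end{align}
\end{prop}

\begin{proof}
We cancel $T_1$, $J$ and $T_2$ in turn. First we claim that, in $\cM\vt\cN$,
$$[\io_1,\lambda i,\lambda j](w)=b\ot x_aj(c).$$
The right side is $E$-valued. So is the left side, which for $w=p\ot q\ot r$ is
$(p\ot1)\lambda(i(q)j(r))$. The morphism $\io\ot T_1$ sends both sides to
$b\ot a\ot c$, and the claim follows. Applying $\io\ot m$ and $\io\ot\Tt$ gives
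\eqref{f0} and \eqref{f1}.

Next we claim that, in $\cN\vt\cM$,
$$[\io_1i,\delta i,\delta j](w)=\bigl(i(b)j(S(a))\ot1\bigr)\delta(j(c)).$$
The right side has slices $i(b)j(S(a)R_\om c)\in E$. The left side is
$E$-valued by Lemma~\ref{slice}, since for $w=p\ot q\ot r$ it is
$(i(p)\ot1)\delta(i(q)j(r))$. By \eqref{f1} the two sides have the same image
under $J\ot\io$, and $J$ is injective on $E$. This proves the claim. Applying
$T_1\ot\io$ gives \eqref{f2}.

Applying $m\ot\io$ instead gives $[\io_1,\phi,\phi](w)=(bS(a)\ot1)\phi(c)$. This
says that the elements $[i,j,j](w)$ and $i(bS(a))j(c)$ of $E$ have the same
image under $T_2$. So they are equal, and applying $J$ and $m$ gives \eqref{f3}
and \eqref{f4}.
\end{proof}

\begin{theorem}[Vaes--Van Daele]
We have $\eps=\eps'$ and $S=S'$ on $\cA\cap A_0\cap A_0'$.
\end{theorem}

\begin{proof}
The reversal of Remark~\ref{mirror} preserves the equation $T(w)=b\ot a\ot c$
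and the left sides of \eqref{f0} and \eqref{f4}. So these two formulas also hold
with $\eps'$ and $S'$. Thus $\eps(a)\,b\ot c=\eps'(a)\,b\ot c$ and
$bS(a)c=bS'(a)c$ for all $b,c\in A$.
\end{proof}

\section{An example}

The main source of elements of $A_0$ in \cite{VVD} is the following result,
Proposition~5.6 there. In the free product the corresponding fixed points can be
written down without choosing a basis.

\begin{prop}
Let $u\in M(A\ot B_0(H))$ be a unitary, where $B_0(H)$ denotes the compact
operators. Assume that $(\phi\ot\io)(u)=u_{13}u_{23}$ and that
$(\io\ot\om)(u)\in A$ for all $\om\in B(H)_*$. Then $a=(\io\ot\om)(u)$ belongs
to $A_0$, with $\eps(a)=\om(1)$ and $S(a)=(\io\ot\om)(u^*)$.
\end{prop}

\begin{proof}
Put $U=(i\ot\io)(u)\,(j\ot\io)(u^*)$ and $x=(\io\ot\om)(U)$. Write
$\om=\mu(k\,\cdot)$ with $k$ compact. For $b\in A$, approximate
$(b\ot k)u\in A\ot B_0(H)$ by algebraic tensors. The slices of $u^*$ belong to
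$A$, so we get $i(b)x\in E$. The same applies to $\Gamma x=(\io\ot\bar\om)(U)$,
and therefore $x\in X$.

Now $(T_1\ot\io)(U)=u_{13}u_{23}u_{23}^*=u_{13}$ and $(m\ot\io)(U)=1$. Hence
$x=x_a$ and $\eps(a)=\om(1)$. The formula for $\Gamma x$ and
Proposition~\ref{exist} give $S(a)^*=(\io\ot\bar\om)(u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} {\sc D.P. Blecher \& B. Magajna}, Dual operator systems.
{\it Bull. London Math. Soc.} {\bf 43} (2011), 311--320; arXiv:0807.4250.

\bibitem{BH} {\sc T. Brzezi\'nski \& P.M. Hajac}, Galois-type extensions and
equivariant projectivity. arXiv:0901.0141.

\bibitem{CES} {\sc E. Christensen, E.G. Effros \& A.M. Sinclair}, Completely
bounded multilinear maps and C$^*$-algebraic cohomology.
{\it Invent. Math.} {\bf 90} (1987), 279--296.

\bibitem{Daws} {\sc M. Daws}, Multipliers of locally compact quantum groups via
Hilbert C$^*$-modules. {\it J. London Math. Soc.} {\bf 84} (2011), 385--407;
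arXiv:1004.0215.

\bibitem{EK} {\sc E.G. Effros \& A. Kishimoto}, Module maps and
Hochschild--Johnson cohomology. {\it Indiana Univ. Math. J.} {\bf 36} (1987),
257--276.

\bibitem{Pis} {\sc G. Pisier}, A simple proof of a theorem of Kirchberg and
related results on C$^*$-norms. {\it J. Operator Theory} {\bf 35} (1996),
317--335; arXiv:math/9512205.

\bibitem{Sch} {\sc H.-J. Schneider}, Representation theory of Hopf Galois
extensions. {\it Israel J. Math.} {\bf 72} (1990), 196--231.

\bibitem{VVD} {\sc S. Vaes \& A. Van Daele}, Hopf C$^*$-algebras.
{\it Proc. London Math. Soc.} {\bf 82} (2001), 337--384; arXiv:math/9907030.

\bibitem{VD} {\sc A. Van Daele}, From Hopf algebras to topological quantum
groups. A short history, various aspects and some problems. arXiv:1901.04328.

\end{thebibliography}
\end{document}
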